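\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Orthonormal Bases for Wavelet Coorbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

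\begin{abstract}
We construct orthonormal shearlet bases in every odd dimension $d\ge3$. They arise from finitely many generators with smooth, compactly supported Fourier transforms, by parabolic dilations, integer shears and integer translations.

We also determine all admissible dilation groups $H$ for which $L^2(\R^d)$ has an orthonormal basis of rapidly decaying wavelet molecules. Such a basis exists if and only if an integer read off from the open dual orbit vanishes, which is always the case in odd dimensions. Each of these bases is an unconditional basis of all coorbit spaces $\Co(L^{p,q}_v)$ with $p,q<\infty$ at once.
\end{abstract}
\maketitle

\section{Introduction}

Every closed matrix group $H\le{\rm GL}(\R^d)$ gives rise to a class of wavelet systems. The group $G=\R^d\rtimes H$ acts on $L^2(\R^d)$ by the \textbf{quasi-regular representation}
\[
(\pi(x,h)f)(y)=|\det h|^{-1/2}f(h^{-1}(y-x)),
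\]
and a wavelet $\psi$ defines the transform $W_\psi f(g)=\langle f,\pi(g)\psi\rangle$. If $\pi$ is irreducible and square-integrable, the theory of Feichtinger and Gr\"ochenig \cite{FG} attaches to $H$ a scale of smoothness spaces, the \textbf{coorbit spaces} $\Co(L^{p,q}_v)$. F\"uhr and Voigtlaender \cite{FV} proved that these are decomposition spaces: their norms are computed by cutting $\widehat f$ along a covering of frequency space that is induced by $H$.

The model for this theory is the one-dimensional case, where the coorbit spaces are the homogeneous Besov spaces. There, a single orthonormal basis of band-limited Schwartz wavelets \cite{LM} identifies all these spaces with sequence spaces. The same is true for the similitude groups and the diagonal groups. For general $H$, coorbit theory provides only redundant expansions. It also provides frames and Riesz sequences of molecules with molecular duals \cite{RVV,VV}, but no family that is both. This paper asks which dilation groups have a counterpart of the wavelet basis.

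The question has received most attention for shearlets. With $n=d-1$,
\[
A=\diag(4,2,\dots,2)\qquad\text{and}\qquad B_k=\begin{pmatrix}1&k^T\\0&I_n\end{pmatrix},
\]
the \textbf{shearlet system} generated by $\psi_1,\dots,\psi_L$ consists of the functions
\begin{equation}\label{eq:shearlets}
|\det A|^{j/2}\,\psi_\ell(B_kA^jx-m),\qquad j\in\Z,\ k\in\Z^n,\ m\in\Z^d,\ 1\le\ell\le L.
\end{equation}
Smooth tight frames of this form are easy to construct. Orthonormal systems of this form appear in \cite{GLLWW}, but the Fourier transforms of their generators are discontinuous. Houska \cite{Hou} showed that well-behaved shearlet scaling functions do not exist, which closes the usual route to better generators. Bodmann, Kutyniok and Zhuang \cite{BKZ} put orthonormality first among the four properties in their key problem for geometric multiscale analysis. Orthonormal brushlet bases are available for some decomposition spaces \cite{Ni}, but their elements have several peaks. To our knowledge, no Riesz basis of well-localized shearlets was known in any dimension.

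Our first main result (Theorem \ref{thm:shearlet}) is that \emph{for every odd $d\ge3$ there are $\psi_1,\dots,\psi_L$ with $\widehat\psi_\ell\in C_c^\infty(\R^*\times\R^n)$ for which \eqref{eq:shearlets} is an orthonormal basis of $L^2(\R^d)$.}

Our second main result (Theorem \ref{thm:general}) covers all dilation groups considered in \cite{FV}. We define an integer $\delta(H)$ by counting the components of the open dual orbit with signs, and prove that \emph{an orthonormal basis of rapidly decaying molecules exists whenever $\delta(H)=0$.} This holds for every admissible $H$ in odd dimensions, and in all dimensions if the components of the orbit are not contractible. Theorem \ref{thm:necessity} shows that the condition is also necessary. All these bases are unconditional bases of the coorbit spaces (Corollary \ref{cor:coorbit}).

Both constructions have two steps. We first find a localized unitary map $\ell^2(X)\to L^2(\R^d)\oplus\ell^2(X)$, where $X$ is a discrete family in $G$. This step is topological. We then cancel the extra summand, which is possible because $G$ is not unimodular. The cancellation is modelled on Cuntz's treatment of properly infinite projections \cite{Cu} and uses paradoxical decompositions as in \cite{BW}. The first step for shearlets uses a form of Thouless's charge pump \cite{Th}. For general groups it uses the symbol calculus of Atiyah and Singer \cite{AS} and Kato's transport equation \cite{Ka}. The necessity proof adapts an idea of Ludewig and Thiang \cite{LT}.

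\section{Notation and Preliminaries}

Throughout, $H$ is \textbf{admissible}: there is an open \textbf{dual orbit} $\Or=H^T\xi_0$ of full measure, and the stabilizer of $\xi_0$ is compact. The action on $\Or$ is then proper \cite[Section 4]{FV}. A left Haar measure on $G$ is $dx\,dh/|\det h|$. With $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$, we have
\begin{equation}\label{eq:fourier}
\widehat{\pi(x,h)f}(\xi)=|\det h|^{1/2}e^{-2\pi i\langle x,\xi\rangle}\widehat f(h^T\xi).
\end{equation}
We put $\mathcal D=\{f\mid\widehat f\in C_c^\infty(\Or)\}$ and fix $\psi\in\mathcal D\setminus\{0\}$. We begin with the structure of $H$.

\begin{lem}\label{lem:structure}
The group $H$ has finitely many components, and $\Or$ is invariant under nonzero scalars. There are a closed, cocompact, simply connected solvable subgroup $S\le H$ and a proper smooth map $\rho:\Or\to S$ with
\[
\rho(h^T\xi)=\rho(\xi)h\qquad(h\in S).
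\]
The group $G_S=\R^d\rtimes S$ is not unimodular.
\end{lem}

\begin{proof}
Every open orbit meets $\Or$. Hence $\Or=\{\xi\mid\mathfrak h^T\xi=\R^d\}$, where $\mathfrak h$ is the Lie algebra of $H$. This set is invariant under scalars. It is Zariski open, so it has finitely many components, and each is an orbit of the identity component $H_0$. As stabilizers are compact, $H/H_0$ is finite.

The connected linear group $H_0$ is a semidirect product of a simply connected solvable normal subgroup and a reductive group with compact centre \cite[Chapter XVIII]{Ho}. Let $S$ be the product of the former with the solvable Iwasawa factor of the latter. This group is diffeomorphic to a Euclidean space and has no nontrivial compact subgroup. It therefore acts freely, properly and cocompactly on $\Or$, and the principal bundle $\Or\to\Or/S$ is trivial. This gives $\rho$.

Put $M=\rho^{-1}(1)$. In the coordinates $\xi=h^Tm$ with $(m,h)\in M\times S$, Lebesgue measure has the form $|\det h|\,d_rh\,d\mu(m)$, where $d_rh$ is a right Haar measure and $0<\mu(M)<\infty$. If $G_S$ were unimodular, $dh=|\det h|\,d_rh$ would be left invariant. Choose $\beta\in C_c(S)$ with $\int\beta\,dh=1$. Both $\varphi=\beta\circ\rho$ and $\varphi=\beta\circ\rho(2\,\cdot)$ satisfy $\int_S\varphi(h^T\xi)\,dh=1$ on $\Or$. So both would have integral $\mu(M)$, which is absurd.
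\end{proof}

\begin{defn}
Fix $S$ and put $\nu=\dim S\le d$. If $\nu<d$, let $\delta(H)=0$. If $\nu=d$, choose a basis $X_1,\dots,X_d$ of the Lie algebra of $S$ and a point $\xi_i$ in each component of $\Or$, and let
\[
\delta(H)=\Big|\sum_i\sgn\det(X_1^T\xi_i,\dots,X_d^T\xi_i)\Big|.
\]
\end{defn}

If $\nu=d$, then $\rho$ maps each component of $\Or$ diffeomorphically onto $S$. Thus the components are contractible and $\delta(H)=|\deg\rho|$. The determinant is homogeneous of degree $d$ in $\xi$, and $\Or=-\Or$. Hence $\delta(H)=0$ for odd $d$. For the diagonal group the determinant is the product of the coordinates, so $\delta(H)=0$. For the shearlet group it is the $d$-th power of the first coordinate, so $\delta(H)=2$ for even $d$.

Next we fix our notion of localization. Let $|h|$ be the word length on $H$ with respect to a compact symmetric generating neighbourhood. Let $\|g\|$ be the norm of $g=(x,h)$ as an affine matrix of size $d+1$, and put
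\[
\omega(g)=e^{|h|}\max\{\|g\|,\|g^{-1}\|\}.
\]
This weight is symmetric and submultiplicative, and $\{\omega\le R\}$ has measure $O(R^C)$. Every locally bounded submultiplicative weight on $H$ is dominated by a power of $\omega$.

Our index sets $X$ are \textbf{relatively separated} families in $G$: the left translates of any compact set contain a bounded number of members, counted with repetitions. For large $N$ we then have
\begin{equation}\label{eq:sum}
\int_G\omega^{-N}<\infty\qquad\text{and}\qquad\sup_{g\in G}\sum_{x\in X}\omega(g^{-1}x)^{-N}<\infty.
\end{equation}
The family is \textbf{well-spread} if the sets $xU_0$ are disjoint and the sets $xU_1$ cover the group, for some compact unit neighbourhoods $U_0\subset U_1$.

\begin{defn}
A matrix $T$ is \textbf{localized} if $|T_{x,y}|\le C_N\omega(x^{-1}y)^{-N}$ for all $N$. A family $(f_x)_{x\in X}$ in $L^2(\R^d)$ is a system of \textbf{molecules} if $|W_\psi f_x(g)|\le C_N\omega(x^{-1}g)^{-N}$ for all $N$. In this case, $\Sigma:\ell^2(X)\to L^2(\R^d)$, $e_x\mapsto f_x$, is called a \textbf{synthesis operator}.
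\end{defn}

\begin{lem}\label{lem:calculus}
Molecules are Schwartz functions, and $(\pi(x)f)_{x\in X}$ is a system of molecules for every $f\in\mathcal D$. Localized matrices and synthesis operators are bounded. If $T,T'$ are localized and $\Sigma,\Sigma'$ are synthesis operators, then $T^*$, $TT'$ and $\Sigma^*\Sigma'$ are localized, and $\Sigma T$ is a synthesis operator.
\end{lem}

\begin{proof}
The Schwartz seminorms of $\pi(g)\psi$ are bounded by powers of $\omega(g)$, so the first claim follows from the wavelet inversion formula. For $f\in\mathcal D$, equation \eqref{eq:fourier} and properness show that $W_\psi f$ is compactly supported in $h$ and Schwartz in $x$, together with all derivatives. This gives the second claim. The rest follows from \eqref{eq:sum}, Schur's test, the inequality $\omega(x^{-1}y)\le\omega(x^{-1}g)\omega(y^{-1}g)$, and the fact that $W_\psi$ is a multiple of an isometry.
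\end{proof}

Section \ref{sec:cancel} contains the cancellation argument. Sections \ref{sec:1d} and \ref{sec:shearlets} construct the shearlet bases by elementary means. Sections \ref{sec:discrete} and \ref{sec:general} treat general dilation groups and do not depend on the shearlet construction. Section \ref{sec:necessity} proves the converse, and Section \ref{sec:coorbit} applies the results to coorbit spaces.

\section{A cancellation principle}\label{sec:cancel}

The following lemma turns a basis of $L^2(\R^d)\oplus\ell^2(X)$ into a basis of $L^2(\R^d)$. Its formula involves no inverses or square roots, which could destroy localization on a group of exponential growth.

\begin{lem}\label{lem:cancel}
Let $E=\ell^2(X)$ and $r\ge1$. Assume that there are
\begin{enumerate}
\item[(a)] a synthesis operator $\Sigma$ and a localized matrix $T$ such that $(\Sigma,T):E\to L^2(\R^d)\oplus E$ is unitary;
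\item[(b)] an isometric synthesis operator $J:E\to L^2(\R^d)$;
\item[(c)] a localized unitary $E\oplus E^r\to E$, written $(c,c')\mapsto R_1c+R_2c'$.
\end{enumerate}
Let $(\Sigma',T'):E^r\to L^2(\R^d)\oplus E^r$ be the direct sum of $(\Sigma,T)$ and the identity of $E^{r-1}$. Then
\begin{equation}\label{eq:cancel}
\Xi=\Sigma'+J\big((R_1-1)J^*\Sigma'+R_2T'\big):E^r\to L^2(\R^d)
\end{equation}
is a unitary synthesis operator.
\end{lem}

\begin{proof}
By (b) and (c), the map $(f,c')\mapsto(1-JJ^*)f+J(R_1J^*f+R_2c')$ is a unitary from $L^2(\R^d)\oplus E^r$ onto $L^2(\R^d)$. Its composition with $(\Sigma',T')$ is $\Xi$. By Lemma \ref{lem:calculus}, $\Xi$ is a synthesis operator.
\end{proof}

\section{Crossing the blind spot with one shearing variable}\label{sec:1d}

In this section and the next, $H$ is the \textbf{shearlet group} $\{\pm B_sA^t\mid s\in\R^n,\ t\in\R\}$. We write $\xi=(\theta,y)\in\R\times\R^n$, so that $\Or=\{\theta\ne0\}$. We will obtain condition (a) of Lemma \ref{lem:cancel} from a family of infinite matrices that depends on $\xi$ and is indexed by scales and slopes. The difficulty is that this family has to be smooth across the blind spot $\theta=0$, where the slope $y/\theta$ is singular. Here we deal with this for $n=1$.

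Let $\mathbb D=\Z[1/2]$. Let $\fB$ be the set of families $Y(\xi)=(Y_{s,s'}(\xi))_{s,s'\in\mathbb D}$, $\xi\in\R^2$, with entries in $\C^{2\times2}$, which satisfy the following conditions for some $c\in\N$:
\begin{enumerate}
\item[(B1)] The entries are smooth, and $Y_{s,s'}=0$ for $|s-s'|>2^c$.
\item[(B2)] $Y_{s+t,s'+t}(\theta,y+\theta t)=Y_{s,s'}(\theta,y)$ for all $t\in2^c\Z$.
\item[(B3)] If $s\notin2^{-c}\Z$ or $s'\notin2^{-c}\Z$, then $Y_{s,s'}=\delta_{s,s'}Y_\infty$, with a constant matrix $Y_\infty$.
\end{enumerate}
Rows and columns are finitely supported, so $\fB$ is a $*$-algebra. We say that $Y$ has \textbf{ends} $(Y_-,Y_+)$, where $Y_\pm\in\fB$ do not depend on $\xi$, if there is $C$ such that row $s$ of $Y(\xi)$ equals row $s$ of $Y_\pm$ whenever
\[
\pm(y-\theta s)>C(1+|\theta|).
\]
By (B1), passing to the ends respects products and adjoints. Hence the families with ends $(0,0)$ and $Y_\infty=0$ form a $*$-ideal $\fJ\subset\fB$. The \textbf{dilations}
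\[
Y^{(j)}_{s,s'}(\xi)=Y_{2^js,2^js'}(A^{-j}\xi),\qquad j\in\Z,
\]
are automorphisms of $\fB$ and of $\fJ$. We dilate vector fields in the same way, and we use all these notions for scalar entries as well.

A \textbf{layer} is a constant real orthogonal matrix $Y\in\fB$ with $Y_\infty=1$ that is block diagonal for a periodic partition of the basis vectors into finite sets of bounded diameter.

\begin{lem}\label{lem:extension}
Let $Y(\xi)$, $\theta\ne0$, be real orthogonal matrices which satisfy {\rm(B1)--(B3)} on this set, with $Y_\infty=1$. Assume that $Y$ has ends $(1,Y_+)$, where $Y_+$ is a product of layers. Then there is a unitary $\widetilde Y\in\fB$ with $\widetilde Y_\infty=1$ and ends $(1,Y_+)$ such that $\widetilde Y=Y$ for $|\theta|\ge2$.
\end{lem}

\begin{proof}
Consider one layer. After doubling the period and merging each block with one of its translates, all blocks have determinant $1$. So each block is the endpoint of a smooth path $\Gamma:\R\to{\rm SO}(k)$ that equals $1$ on $(-\infty,0]$ and is constant on $[1,\infty)$. Replace the block by $\Gamma(y-\theta s)$, where $s$ is one of its sites, making all choices periodically. Doing this for every layer and multiplying, we get a real orthogonal $L\in\fB$ with ends $(1,Y_+)$. After replacing $Y$ by $YL^*$, we may assume $Y_+=1$.

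Fix $\theta=\pm1$ and put $\gamma(t)=Y(\theta,\theta t)$. Then $\gamma(t)-1$ is supported on the finitely many sites $s\in2^{-c}\Z$ with $|s-t|\le C$. We contract $\gamma$ to $1$ through families of unitaries that have this property, with a larger $C$, and satisfy (B2).

The determinant of $\gamma(t)$ is $\pm1$, hence constant. Write $\gamma(0)=e^{iK}$ with a finitely supported Hermitian $K$, and choose a real $\chi\in C_c(-\frac12,\frac12)$ with $\chi(0)=1$. Deform $\gamma$ by $\gamma(t)e^{-ir\chi(t)K}$, $0\le r\le1$, near $t=0$, and by the translates of this deformation near the other points of $2^c\Z$. The resulting family equals $1$ on $2^c\Z$. On $[0,2^c]$ it is a based loop in a finite-dimensional unitary group, and its determinant has winding number zero. So it can be contracted with fixed endpoints. Extend the contraction by (B2).

Now let $\widetilde Y$ be $Y$ for $|\theta|\ge1$ and $1$ for $|\theta|\le\frac12$. In between, insert the contractions, with $t=y/\theta$. Finally, smooth this family in the variables $(\theta,t)$ on $\frac14<|\theta|<2$ by mollification, and pass to the unitary part of its polar decomposition. Both operations preserve (B2) and the support condition.
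\end{proof}

We will also need an isometry with a moving defect. Let $\tau e_l=e_{l+1}$ be the shift on $\ell^2(\Z)$. Choose a smooth $\alpha:\R\to[0,\frac\pi2]$ with $\alpha=0$ on $(-\infty,-\frac14]$ and $\alpha=\frac\pi2$ on $[\frac14,\infty)$. For $t\in\R$ put
\begin{gather*}
\Phi_-(t)e_l=\cos\alpha(l-t)\,e_l-\sin\alpha(l-t)\,e_{l+1},\\
\varphi_-(t)=\sum_l\cos\alpha(l-1-t)\sin\alpha(l-t)\,e_l,
\end{gather*}
and let $\Phi_+=-\tau^{-1}\Phi_-$ and $\varphi_+=\tau^{-1}\varphi_-$. At most one $l$ satisfies $0<\alpha(l-t)<\frac\pi2$. It follows that $\varphi_\pm(t)$ is a unit vector and that $\Phi_\pm(t)$ is an isometry onto $\varphi_\pm(t)^\perp$. To the left of $t$ we have $\Phi_-=1$ and $\Phi_+=-\tau^{-1}$. To the right of $t$ we have $\Phi_-=-\tau$ and $\Phi_+=1$.

Define unit vectors in $\ell^2(\Z)\oplus\ell^2(\Z)\subset\ell^2(\mathbb D,\C^2)$ by
\[
\kappa(\xi)=\varphi_-(y/\theta)\oplus0\quad(\theta<0),\qquad\kappa(\xi)=0\oplus\varphi_+(y/\theta)\quad(\theta>0).
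\]
They are supported on $|s-y/\theta|\le2$. We call a sum of two partial isometries \emph{orthogonal} if their initial spaces are orthogonal and their final spaces are orthogonal.

\begin{lem}\label{lem:pump}
There are partial isometries $U_0,U_1\in\fB$ with the following properties:
\begin{enumerate}
\item[(a)] $U_iU_i^*=(U_i^*U_i)^{(1)}$ for $i=0,1$, and $U_1-U_0\in\fJ$.
\item[(b)] For $\theta\ge8$ we have $U_1=U_0+\kappa^{(1)}\kappa^*$, and for $\theta\le-8$ we have $U_0=U_1+\kappa^{(1)}\kappa^*$. Both sums are orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
We first work on $\theta\ne0$ and evaluate $\Phi_\pm,\varphi_\pm$ at $y/\theta$. On $\ell^2(\Z)\oplus\ell^2(\Z)$ put
\[
Z=\begin{pmatrix}\Phi_-&\varphi_-\varphi_-^*\\0&\Phi_-^*\end{pmatrix}\quad(\theta<0),\qquad
Z=\begin{pmatrix}\Phi_+^*&0\\\varphi_+\varphi_+^*&\Phi_+\end{pmatrix}\quad(\theta>0),
\]
and let $Z$ be the identity on the other sites. This matrix is real orthogonal. With $Q=1\oplus0$, we have
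\[
P:=ZQZ^*=Q+\sgn(\theta)\,\kappa\kappa^*.
\]
The condition $y-\theta s>0$ means $s>y/\theta$ if $\theta<0$, and $s<y/\theta$ if $\theta>0$. Therefore $Z$ has the \emph{same} ends for both signs of $\theta$, namely $(1,Z_+)$, where $Z_+=-(\tau\oplus\tau^{-1})$ on the integer sites. Write $e_l,e_l'$ for the bases of the two summands. Then $Z_+$ is the product of two layers: first $e_l\leftrightarrow e_l'$, and then $e_l'\leftrightarrow-e_{l+1}$.

Next we define a real orthogonal $R$ on $\ell^2(\mathbb D)$ with ends $(1,1)$. For $\theta>0$, let $R=1$. For $\theta<0$, the vectors $\kappa$ and $\kappa^{(1)}$ lie in the first summand and have nonnegative entries. Let $R$ be the reflection in $\kappa^\perp$ followed by the reflection in $(\kappa+\kappa^{(1)})^\perp$, so that $R\kappa=\kappa^{(1)}$. For both signs,
\[
U=(R\oplus0)+\sgn(\theta)\,\kappa^{(1)}\kappa^*
\]
is a partial isometry with $U^*U=P$ and $UU^*=P^{(1)}$. Hence $(Z^{(1)})^*UZ=Y\oplus0$ with a real orthogonal $Y$. Its ends are $(1,Y_+)$, where $Y_+\oplus0=(Z_+^{(1)})^*QZ_+$. Explicitly, $Y_+e_l=e_{l+1/2}$ and $Y_+e_{l+1/2}=-e_l$ for $l\in\Z$, so $Y_+$ is a layer.

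Apply Lemma \ref{lem:extension} to $Z$, $Y$ and $R$, and put
\[
U_0=\widetilde R\oplus0,\qquad U_1=\widetilde Z^{(1)}(\widetilde Y\oplus0)\widetilde Z^*.
\]
Then $U_0^*U_0=U_0U_0^*=Q=Q^{(1)}$, while $U_1^*U_1=\widetilde ZQ\widetilde Z^*$ and $U_1U_1^*=(\widetilde ZQ\widetilde Z^*)^{(1)}$. Both $U_i$ have ends $(Q,Q)$ and agree with $Q$ off some lattice $2^{-c}\Z$. This proves (a). For $|\theta|\ge8$ we have $U_0=R\oplus0$ and $U_1=U$, which proves (b).
\end{proof}

\section{Orthonormal shearlet bases in odd dimensions}\label{sec:shearlets}

We now multiply $n$ copies of the preceding construction. Each copy contributes a factor $\sgn\theta$, and these factors cancel when $n$ is even.

Let $\fJ^{\otimes n}$ consist of the finite sums of tensor products of $n$ elements of $\fJ$, the $i$-th factor being evaluated at $(\theta,y_i)$. Put $\fJ^{\otimes0}=\C$. Let $\fA_n$ be the $*$-algebra of block matrices $(Y_{j',j})_{j',j\in\Z}$ of the form
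\[
Y_{j+l,j}=Y_l^{(j)},\qquad Y_l\in\fJ^{\otimes n},\quad Y_l=0\text{ for large }|l|.
\]
We call $j$ the \textbf{level}. Let $\kappa_j(\xi)$ be the unit vector $\kappa^{(j)}\otimes\dots\otimes\kappa^{(j)}$, placed at level $j$. We say that a statement holds \textbf{at coarse levels} if there is $C$ such that it holds for all $j$ and $\xi$ with $|4^{-j}\theta|\ge C$.

\begin{lem}\label{lem:belt}
For every $n\ge0$ there is a unitary $V_n\in1+\fA_n$ which, at coarse levels, fixes the vectors of level $j$ orthogonal to $\kappa_j$ and satisfies
\[
V_n\kappa_j=-\kappa_{j+\epsilon},\qquad\epsilon=(\sgn\theta)^n.
\]
\end{lem}

\begin{proof}
For $n=0$ take $V_0=-\tau$. For the induction step, let $T_i$ be the block matrix with entries $U_i^{(j)}$ at the positions $(j+1,j)$. By Lemma \ref{lem:pump}(a), $T_i^*T_i=T_iT_i^*$ is a projection. Define $T_i^0=T_i^*T_i$ and $T_i^{-l}=(T_i^*)^l$ for $l>0$. Then $T_i^lT_i^{l'}=T_i^{l+l'}$ for all $l,l'\in\Z$. Consequently,
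\[
(Y\boxtimes T_i)_{j',j}=Y_{j',j}\otimes(T_i^{j'-j})_{j',j}
\]
defines a $*$-homomorphism on $\fA_n$. The same applies to the matrix $K$ with entries $\kappa^{(j+1)}(\kappa^{(j)})^*$ at $(j+1,j)$, which is defined for $\theta\ne0$. So for $T\in\{T_0,T_1,K\}$, the matrix
\[
V[T]=1+(V_n-1)\boxtimes T
\]
is unitary. Put $V_{n+1}=V[T_0]^*V[T_1]$. We have
\[
V_{n+1}-1=V[T_0]^*\big((V_n-1)\boxtimes T_1-(V_n-1)\boxtimes T_0\big).
\]
All blocks of $T_1^l-T_0^l$ lie in the ideal $\fJ$, so this matrix belongs to $\fA_{n+1}$.

All our matrices have finitely many nonzero block diagonals. Hence equality at coarse levels is preserved by products, adjoints and $\boxtimes$. For $\theta>0$, Lemma \ref{lem:pump}(b) gives $V[T_1]=V[T_0]V[K]$ at coarse levels, and thus $V_{n+1}=V[K]$. For $\theta<0$ it gives $V[T_0]=V[T_1]V[K]$, and thus $V_{n+1}=V[K]^*$. Since $V[K]$ acts on the new vectors $\kappa_j$ as $V_n$ acts on the old ones, the claim follows.
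\end{proof}

\begin{lem}\label{lem:defect}
Let $n\ge2$ be even. There are $V\in1+\fA_n$ and $w\in C_c^\infty(\R\setminus\{0\})$ such that $V=1$ at coarse levels, and such that for $\theta\ne0$ the matrix $V(\xi)$ is an isometry onto the orthogonal complement of the unit vector
\[
\mu(\xi)=\sum_jw(4^{-j}\theta)\,\kappa_j(\xi).
\]
\end{lem}

\begin{proof}
Put $t=\log_4|\theta|-t_0$, with $t_0$ so large that the conclusion of Lemma \ref{lem:belt} holds for all $j\le t$. Let $M(\xi)$ act on the orthonormal family $(\kappa_j)_{j\in\Z}$ by the matrix $\Phi_+(t)$, and as the identity on its orthogonal complement. Then $M=1$ at the levels $j\ge t+1$. In particular, each block of $M-1$ vanishes near $\theta=0$, and $M\in1+\fA_n$. The matrix $M$ is an isometry whose cokernel is spanned by $\sum_j\varphi_+(t)_j\kappa_j$, and this vector has the stated form.

The isometry $V=MV_n$ has the same range as $M$. For $j\le t-2$ we have $V\kappa_j=-M\kappa_{j+1}=\kappa_j$, and the vectors of level $j$ orthogonal to $\kappa_j$ are fixed by both factors.
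\end{proof}

To obtain finitely many generators, we have to keep track of symmetries. Put
\[
a=(0,A^{-1}),\qquad\Lambda=\{(m,B_k)\mid m\in\Z^d,\ k\in\Z^n\},\qquad\Lambda_j=a^j\Lambda a^{-j}.
\]
The system \eqref{eq:shearlets} is $(\pi(a^j\lambda)\psi_\ell)$, with $j\in\Z$ and $\lambda\in\Lambda$. Since $A^{-1}B_kA=B_{k/2}$, the group $\Lambda_j$ has index $4^d$ in $\Lambda_{j+1}$.

A \textbf{grid} is a family $X=(a^j\lambda g)$ indexed by $(j,\lambda,g)\in\Z\times\Lambda\times F$, where $F$ is a finite family in $G$. Again we call $j$ the level. Left multiplication by $a$ raises the level by one, and $\Lambda_i$ acts on each level $j\ge i$ freely and with finitely many orbits.

A synthesis operator on a grid is \textbf{periodic} if its molecules $f_x$ lie in $\mathcal D$ and there is $c$ such that $f_{\gamma x}=\pi(\gamma)f_x$ for $\gamma=a$ and for all $\gamma\in\Lambda_{j-c}$, where $j$ is the level of $x$. A localized matrix $T$ is \textbf{periodic} if $T_{x,y}=0$ unless the $H$-component of $x^{-1}y$ lies in a fixed compact set, and if $T_{\gamma x,\gamma y}=T_{x,y}$ for the same $\gamma$, where $j$ is now the smaller of the two levels. The operations of Lemma \ref{lem:calculus} preserve periodicity. Indeed, they only combine boundedly distant levels, the support condition for $\Sigma^*\Sigma'$ follows from properness, and the molecules of $\Sigma T$ have compact Fourier support in $\Or$.

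\begin{thm}\label{thm:shearlet}
Let $d\ge3$ be odd. There are $L\in\N$ and $\psi_1,\dots,\psi_L$ with $\widehat\psi_\ell\in C_c^\infty(\R^*\times\R^{d-1})$ such that \eqref{eq:shearlets} is an orthonormal basis of $L^2(\R^d)$.
\end{thm}

\begin{proof}
We verify the conditions of Lemma \ref{lem:cancel} with periodic operators.

(a) Take $V$ and $\mu$ from Lemma \ref{lem:defect}. Their indices are triples $i=(j,s,\iota)\in\Z\times\mathbb D^n\times\{1,2\}^n$. Put $h_i=B_{-s}A^{-j}$, so that
\[
h_i^T\xi=\big(4^{-j}\theta,\,2^{-j}(y-\theta s)\big).
\]
By the definition of $\fA_n$, and because $V=1$ at coarse levels, we can write
\[
(V-1)_{i,i'}(\xi)=b_{i,i'}(h_i^T\xi),\qquad\mu_i(\xi)=b_i(h_i^T\xi),
\]
where $b_{i,i'}\in C_c^\infty(\R^d)$ and $b_i\in C_c^\infty(\Or)$ come from a finite list. Moreover, $h_i^{-1}h_{i'}$ lies in a fixed finite set whenever $b_{i,i'}\neq0$. Choose $c$ so large that only indices in $I=\{i\mid s\in2^{-j-c}\Z^n\}$ give nonzero terms, and that $(V-1)_{i,i'}$, $(V-1)_{i',i}$ and $\mu_i$ are supported in $h_i^{-T}\Omega$, where $\Omega=(-2^{c-1},2^{c-1})^d$.

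The subspace $E=\bigoplus_{i\in I}L^2(h_i^{-T}\Omega)$ of $L^2(\R^d,\ell^2(I))$ then reduces multiplication by $V$, and it contains $\widehat f\mu$ for all $f\in L^2(\R^d)$. By Lemma \ref{lem:defect},
\[
L^2(\R^d)\oplus E\to E,\qquad(f,u)\mapsto\widehat f\mu+Vu
\]
is unitary. Let $(\Sigma,T)$ be its adjoint.

Define $\chi$ by $\widehat\chi=|\Omega|^{-1/2}1_\Omega$. By \eqref{eq:fourier}, the functions
\[
e_x=\widehat{\pi(x)\chi},\qquad x=(0,h_i)(2^{-c}m,1),\quad m\in\Z^d,
\]
form an orthonormal basis of the $i$-th summand of $E$. The points $x$ of level $0$ form finitely many left $\Lambda$-orbits, and those of level $j$ are their translates by $a^j$. So $E=\ell^2(X)$ for a grid $X$. We have $\Sigma e_x=\pi(x)f_i$ with $\widehat f_i=|\Omega|^{-1/2}\overline{b_i}$. The entry of $T-1$ belonging to $x$ and $y$ is a bounded multiple of the Fourier transform of $\overline{b_{i,i'}}$, evaluated up to sign at the translation part of $x^{-1}y$. Hence $T$ is localized. Both operators are periodic: translations act by scalar multipliers, shears are covered by (B2), and invariance under $a$ is part of the definition of $\fA_n$ and $\mu$.

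(b) Write $F=(g_0,\dots,g_{N-1})$. Choose $\phi_l\in\mathcal D$ such that $\sum_{m\in\Z^d}|\widehat\phi_l(\cdot+m)|^2=1$ and $\widehat\phi_l$ is supported in $(2N+2l,2N+2l+2)\times(-1,1)^n$. The integer translates of $\phi_l$ are orthonormal. Different triples of scale, shear and $l$ give disjoint Fourier supports. So $e_{(j,\lambda,g_l)}\mapsto\pi(a^j\lambda)\phi_l$ is an isometric periodic synthesis operator.

(c) Write $\Lambda=\bigsqcup_{l=1}^{4^d}\Lambda_{-1}\lambda_l$. The maps $a^j\lambda g\mapsto a^{j+1}(a^{-1}\lambda a\lambda_l)g$, $1\le l\le4^d$, form a bijection from $4^d$ copies of $X$ onto $X$. Its matrix is a periodic unitary, so (c) holds with $r=4^d-1$.

The operator $\Xi$ in \eqref{eq:cancel} is thus a unitary periodic synthesis operator, with some constant $c'$. Let $x_1,\dots,x_L$ represent the $\Lambda$-orbits in level $c'$ of its grid, and put $\psi_\ell=\Xi e_{x_\ell}\in\mathcal D$. Every index is uniquely of the form $a^j\lambda x_\ell$, and the corresponding basis vector is mapped to $\pi(a^j\lambda)\psi_\ell$.
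\end{proof}

\section{Discretization of the affine group}\label{sec:discrete}

We return to an arbitrary admissible $H$ and work on the group $G_S$ of Lemma \ref{lem:structure}. In this section we choose $X$, verify conditions (b) and (c) of Lemma \ref{lem:cancel}, and prepare the passage from $L^2(G_S)$ to $\ell^2(X)$.

Choose $b>0$ and $\phi\in\mathcal D$ such that the translates of $\phi$ along $b\Z^d$ are orthonormal. This is possible as soon as $\Or$ contains a cube of side $2/b$. By properness, there is a compact symmetric unit neighbourhood $U\subset S$ such that $\operatorname{supp}\widehat\phi$ and $h^{-T}\operatorname{supp}\widehat\phi$ are disjoint for $h\notin U$. Take a maximal family $(h_i)$ in $S$ with $h_i^{-1}h_{i'}\notin U$ for $i\ne i'$. Then
\begin{equation}\label{eq:X}
X=\{(b\,h_ik,h_i)\mid i\in I,\ k\in\Z^d\}
\end{equation}
is well-spread in $G_S$, and $(\pi(x)\phi)_{x\in X}$ is orthonormal. This is condition (b). Fix a measurable partition $G_S=\bigsqcup_{x\in X}G_x$ with $xU_0\subset G_x\subset xU_1$. The first part of the next lemma gives condition (c) with $r=1$.

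\begin{lem}\label{lem:paradox}
There are bijections $p_2:X\times\{1,2\}\to X$ and $p_\infty:X\times\N\to X$, and a constant $C$, such that both satisfy $\omega(x^{-1}p(x,m))\le(2m)^C$.
\end{lem}

\begin{proof}
Since $G_S$ is not unimodular, there is $g_0$ such that right translation by $g_0$ multiplies Haar measure by at least $2|U_1|/|U_0|$. For finite $F\subset X$, the set $FU_0g_0$ therefore meets at least $2|F|$ cells $G_y$. Hall's marriage theorem gives injections $f_0,f_1:X\to X$ with disjoint ranges and $x^{-1}f_i(x)\in U_0g_0U_1^{-1}$.

Choose a prefix-free binary code for $\N$ in which the word $i_1\dots i_k$ of $m$ has length $O(\log2m)$. The map $(x,m)\mapsto f_{i_1}\circ\dots\circ f_{i_k}(x)$ is injective, and it satisfies the estimate because $\omega$ is submultiplicative. The Schr\"oder--Bernstein construction combines it with $x\mapsto(x,1)$ into a bijection. At each point, this bijection agrees with the first map or with the inverse of the second, so the estimate persists. The same argument gives $p_2$.
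\end{proof}

Next we choose a basis of $\cE=L^2(G_S,\C^\ell)$. Fix global coordinates on $G_S$. On each cell, apply the Gram--Schmidt process to the $\C^\ell$-valued monomials in the coordinates of $x^{-1}g$, ordered by degree. This gives an orthonormal basis $(e_{x,m})_{x\in X,m\in\N}$ of $\cE$. The function $e_{x,m}$ is orthogonal to all polynomials whose degree is below a fixed power of $m$, once $m$ is large. By Jackson's theorem, for every $N$ there is $N'$ with
\begin{equation}\label{eq:jackson}
|\langle F,e_{x,m}\rangle|\le C_N\,m^{-N}\,\|F(x\,\cdot)\|_{C^{N'}(U_2)},
\end{equation}
where $U_2$ is a fixed compact neighbourhood of $U_1$.

For an operator $T$ on $\cE$ put $T_{x,y}=1_{G_x}T1_{G_y}$. Let $\fM$ be the space of all $T$ for which the norms
\[
\|T\|_N=\sup_x\sum_y\omega(x^{-1}y)^N\big(\|T_{x,y}\|+\|T_{y,x}\|\big)
\]
are finite. These norms are submultiplicative. Hence $\fM$ is a Fr\'echet $*$-algebra in which we can apply entire functions and solve linear differential equations. Let $\fK\subset\fM$ be the Fr\'echet space of all $T$ with
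\begin{equation}\label{eq:K}
|\langle Te_{y,m'},e_{x,m}\rangle|\le C_N\big(mm'\omega(x^{-1}y)\big)^{-N}\qquad\text{for all }N.
\end{equation}
Equivalently, $D^NTD^N\in\fM$ for all $N$, where $De_{x,m}=me_{x,m}$. This description shows that
\begin{equation}\label{eq:hereditary}
\fK\,\fM\,\fK\subset\fK,
\end{equation}
with continuous multiplication.

\section{Orthonormal bases for general dilation groups}\label{sec:general}

It remains to verify condition (a) of Lemma \ref{lem:cancel}. We realize $L^2(\R^d)$ as the cokernel of an elliptic operator on $G_S$, and use $\delta(H)=0$ to deform this operator to the identity.

We identify $\cE$ with $L^2(\R^d,L^2(S,\C^\ell))$ by the unitary map
\[
F\mapsto|\det h|^{-1/2}\int F(x,h)e^{-2\pi i\langle x,\xi\rangle}dx.
\]
Let $\cP^m$ be the space of families $P=(P_\xi)_{\xi\in\R^d}$ of the form
\[
P_\xi u(h)=\int_Sk(h^T\xi,g)\,u(hg)\,dg.
\]
Here $k$ is a compactly supported $\C^{\ell\times\ell}$-valued distribution on $\R^d\times S$, and $k(\eta,\cdot)$ is the convolution kernel of a classical pseudodifferential operator of order $m$, depending smoothly on $\eta$. These are the compactly supported pseudodifferential operators on the transformation groupoid of the dual action.

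We use the following standard properties \cite{NWX}. The space $\bigcup_m\cP^m$ is a filtered $*$-algebra, and $\cP^{-\infty}$ consists of the operators with smooth $k$. The principal symbol is a $*$-homomorphism from $\cP^0$ onto $C_c^\infty(\R^d\times\mathbb S^{\nu-1},\C^{\ell\times\ell})$, with kernel $\cP^{-1}$ and a linear right inverse $\Op$. Series of decreasing orders, whose symbols have a common compact support in $\eta$, have asymptotic sums. All this holds with smooth dependence on a parameter.

In particular, suppose that $P\in1+\cP^0$ has a unitary principal symbol. Let $Q\in\cP^{-1}$ be an asymptotic sum of the binomial series for $(P^*P)^{-1/2}-1$. Then
\begin{equation}\label{eq:unitarize}
P(1+Q)\quad\text{is unitary modulo }\cP^{-\infty}.
\end{equation}
Indeed, it is an isometry modulo $\cP^{-\infty}$. Its defect is then an idempotent of negative order, and hence of order $-\infty$.

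\begin{lem}\label{lem:psdo}
We have $\cP^0\subset\fM$ and $\cP^{-\infty}\subset\fK$, and both inclusions map smooth families to smooth families.
\end{lem}

\begin{proof}
Multiplication by $e^{2\pi i\langle z,h^T\xi\rangle}$ is the right translation $R_z$ by $(z,1)$. Fourier inversion in $\eta$ therefore gives $P=\int_{\R^d}R_zK_z\,dz$. Here $K_z$ is a left invariant operator of order zero on $S$ whose kernel has fixed compact support and whose norm is $O((1+|z|)^{-N})$ for all $N$. The operator $R_zK_z$ only connects cells with $\omega(x^{-1}y)\le C(1+|z|)$. Hence $P\in\fM$.

If $P\in\cP^{-\infty}$, then $P$ and $P^*$ are right convolutions on $G_S$ by smooth kernels that are compactly supported in the $S$-variable and Schwartz in the other. By \eqref{eq:jackson}, the left side of \eqref{eq:K} is bounded both by $C_N(m\omega)^{-N}$ and by $C_N(m'\omega)^{-N}$. The geometric mean of these bounds gives \eqref{eq:K}. The same estimates apply to derivatives with respect to a parameter.
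\end{proof}

\begin{lem}\label{lem:homotopy}
Assume $\delta(H)=0$. For some $\ell$, there are $\psi_1,\dots,\psi_\ell\in\mathcal D$ and a smooth family $(V_t)_{0\le t\le1}$ in $1+\cP^0$ with the following properties:
\begin{enumerate}
\item[(a)] The map $W:f\mapsto(W_{\psi_i}f|_{G_S})_{i\le\ell}$ is an isometry from $L^2(\R^d)$ into $\cE$.
\item[(b)] $V_0^*V_0=1$, $V_0V_0^*=1-WW^*$ and $V_1=1$.
\item[(c)] $V_t^*V_t-1$ and $V_tV_t^*-1$ are smooth families in $\cP^{-\infty}$.
\end{enumerate}
\end{lem}

\begin{proof}
The analytic index $K^0_c(\R^\nu\times\R^\nu)\to\Z$ is onto \cite{AS}. Restriction to the zero section vanishes on this group, so every class comes from a unitary symbol on $\R^\nu\times\mathbb S^{\nu-1}$ that equals $1$ outside a compact set. Thus there is a classical operator $\Theta$ of order zero and index $-1$ on $L^2(S,\C^\ell)$, with unitary principal symbol $\sigma_\Theta$, such that $\Theta-1$ has a compactly supported kernel.

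As in \eqref{eq:unitarize}, we can make $\Theta$ unitary modulo compactly supported smoothing operators. A smoothing perturbation of finite rank makes it injective. Passing to $\Theta(\Theta^*\Theta)^{-1/2}$ is a further smoothing perturbation. So we may assume that $\Theta$ is an isometry whose cokernel is spanned by a unit vector $\beta\in C_c^\infty(S,\C^\ell)$.

Let $L_h$ denote left translation on $S$. Put $V_{0,\xi}=L_{\rho(\xi)}^{-1}\Theta L_{\rho(\xi)}$ for $\xi\in\Or$, and $V_{0,\xi}=1$ otherwise. The kernel of $V_0-1$ is $k(\eta,g)=(\Theta-1)(\rho(\eta),\rho(\eta)g)$. Since $\rho$ is proper, it has compact support in $\Or\times S$, and $V_0\in1+\cP^0$. The cokernel of $V_{0,\xi}$ is spanned by the unit vector $h\mapsto\beta(\rho(h^T\xi))$. Define $\widehat\psi_i=\overline{\beta_i\circ\rho}$. By \eqref{eq:fourier}, $Wf$ corresponds to $\widehat f(\xi)\beta(\rho(h^T\xi))$. This proves (a) and the claims about $V_0$.

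The principal symbol of $V_0$ is $\sigma_0(\eta,\zeta)=\sigma_\Theta(\rho(\eta),\zeta)$, where $T^*S$ is trivialized by left translations. Extend $\rho$ to a map $\bar\rho:\mathbb S^d\to\mathbb S^\nu$ between the one-point compactifications of $\R^d$ and $S$, by sending the complement of $\Or$ to infinity. This map is continuous because $\rho$ is proper. It vanishes on reduced rational cohomology: for $\nu<d$ this is clear, and for $\nu=d$ it is the assumption $\delta(H)=0$.

The class of $\sigma_0$ in $K^1_c(\R^d\times\mathbb S^{\nu-1})$ is a pullback under $\bar\rho\times{\rm id}$. By the K\"unneth formula, its Chern character vanishes. This $K$-group is torsion-free, so the class is zero. After adding identity blocks to $\Theta$, we thus get a smooth homotopy of unitary symbols $\sigma_t$ from $\sigma_0$ to $\sigma_1=1$, all equal to $1$ outside a fixed compact set. Put
\[
P_t=1+\Op(\sigma_t-1)+(1-t)\big(V_0-1-\Op(\sigma_0-1)\big),
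\]
and choose $Q_t$ as in \eqref{eq:unitarize}. Since $P_0=V_0$ and $P_1=1$ are isometries, $Q_0$ and $Q_1$ lie in $\cP^{-\infty}$. Subtracting $(1-t)Q_0+tQ_1$, we may assume $Q_0=Q_1=0$. Then $V_t=P_t(1+Q_t)$ is as required.
\end{proof}

\begin{thm}\label{thm:general}
Let $H$ be an admissible dilation group with $\delta(H)=0$. Then $L^2(\R^d)$ has an orthonormal basis of molecules, indexed by the set \eqref{eq:X}. In particular, this holds for every admissible dilation group in odd dimension.
\end{thm}

\begin{proof}
On $\cE\oplus\cE$ put
\[
F_t=\begin{pmatrix}0&V_t^*\\V_t&0\end{pmatrix},\qquad\varepsilon=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\Gamma_t=\varepsilon e^{-i\pi F_t}.
\]
We also write $\fM$ and $\fK$ for the $2\times2$ matrices over these algebras. Since $F_t$ is self-adjoint and anticommutes with $\varepsilon$, we have $\Gamma_t=\Gamma_t^*$ and $\Gamma_t^2=1$. There are a polynomial $p$ of degree at most one and an entire function $g$ with
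\[
e^{-i\pi z}+1=(z^2-1)p(z)+(z^2-1)g(z)(z^2-1).
\]
Both $F_t^2-1$ and $(F_t^2-1)p(F_t)$ have entries in $\cP^{-\infty}$. By Lemma \ref{lem:psdo} and \eqref{eq:hereditary}, $\Gamma_t+\varepsilon$ is a smooth family in $\fK$. Lemma \ref{lem:homotopy}(b) gives
\[
\Gamma_0=\diag(-1,\,1-2WW^*),\qquad\Gamma_1=\diag(-1,1).
\]

The operators $C_t=\frac12\dot\Gamma_t\Gamma_t$ are skew-adjoint and lie in $\fK$. Solve Kato's equation $\dot U_t=C_tU_t$, $U_0=1$, in $\fM$. Then $U_t$ is unitary, and $U_t^*\Gamma_tU_t=\Gamma_0$, because the derivative of the left side vanishes. By \eqref{eq:hereditary},
\[
U_1-1=\int_0^1C_t\,dt+\int_0^1\!\!\int_0^tC_tU_tU_s^*C_s\,ds\,dt\in\fK.
\]
The unitary $U_1^*$ maps the fixed space $0\oplus\cE$ of $\Gamma_1$ onto the fixed space $0\oplus(1-WW^*)\cE$ of $\Gamma_0$. Its lower right entry $u\in1+\fK$ is therefore an isometry onto the orthogonal complement of the range of $W$. In other words,
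\[
(W^*,u^*):\cE\to L^2(\R^d)\oplus\cE\quad\text{is unitary.}
\]

Identify $\cE$ with $\ell^2(X)$ by $e_{x,m}\mapsto e_{p_\infty(x,m)}$, with $p_\infty$ from Lemma \ref{lem:paradox}. We have
\[
\omega\big(p_\infty(x,m)^{-1}p_\infty(y,m')\big)\le(4mm')^C\omega(x^{-1}y),
\]
so \eqref{eq:K} shows that $u^*$ becomes a localized matrix. The functions $W(\pi(g)\psi)$, $g\in G$, are restrictions of left translates of the $W_{\psi_i}\psi$, whose derivatives all decay rapidly. Hence \eqref{eq:jackson} gives
\[
|\langle W^*e_{x,m},\pi(g)\psi\rangle|\le C_N\big(m\,\omega(x^{-1}g)\big)^{-N}\qquad\text{for all }N,
\]
and $W^*$ becomes a synthesis operator. This is condition (a) of Lemma \ref{lem:cancel}. Conditions (b) and (c), with $r=1$, were verified in Section \ref{sec:discrete}.
\end{proof}

\section{Necessity of the condition $\delta(H)=0$}\label{sec:necessity}

We now show that Theorem \ref{thm:general} covers all cases in which its conclusion can hold. Assume $\nu=d$, and give $G_S\cong\R^{2d}$ a left invariant Riemannian metric. Its \textbf{Roe algebra} $\mathfrak R$ is the norm closure of the locally compact operators of finite propagation on $L^2(G_S)$. It contains $C^*(G_S)=C_0(\R^d)\rtimes S$, acting by right convolution. We use three known results:
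\begin{enumerate}
\item For $C^*$-algebras $\mathfrak C$ with an action of $S$, there is a natural isomorphism $K_0(\mathfrak C\rtimes S)\cong K_d(\mathfrak C)$ \cite{Co}.
\item The group $K_0(C^*(G_S))\cong\Z$ is generated by the index of the invariant Dirac operator \cite{CEN}.
\item The coarse index map from the $K$-homology group $K_0(G_S)\cong\Z$ to $K_0(\mathfrak R)$ is an isomorphism \cite{Yu}. This applies because $G_S$ is uniformly contractible, has bounded geometry and has finite asymptotic dimension \cite{CG}.
\end{enumerate}
The Dirac class generates $K_0(G_S)$. By (2) and (3), the map $K_0(C^*(G_S))\to K_0(\mathfrak R)$ is therefore injective.

\begin{thm}\label{thm:necessity}
If $L^2(\R^d)$ has a Riesz basis of molecules, then $\delta(H)=0$.
\end{thm}

\begin{proof}
We may assume $\nu=d$. Take a unit vector $\beta\in C_c^\infty(S)$ and define the isometry $W:L^2(\R^d)\to L^2(G_S)$ as in Lemma \ref{lem:homotopy}. The equivariant homomorphism $\rho^*:C_0(S)\to C_0(\R^d)$ induces a map from the compact operators $C_0(S)\rtimes S$ to $C^*(G_S)$. It sends a rank-one projection to $WW^*$. By (1), the class of $WW^*$ is $\delta(H)$ times a generator. So it suffices to show that this class vanishes in $K_0(\mathfrak R)$.

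Let $\Sigma:\ell^2(X)\to L^2(\R^d)$ be an invertible synthesis operator. By cocompactness, we may move the points of $X$ into $G_S$. Choose an isometry $\iota:\ell^2(X)\to L^2(G_S)$ with $\iota e_x$ supported in the unit ball around $x$. By Schur's test, $W\Sigma\iota^*\in\mathfrak R$. This operator has closed range, and its polar decomposition shows that $WW^*$ and $\iota\iota^*$ are equivalent in $\mathfrak R$.

The class of $\iota\iota^*$ is the coarse index of a class pushed forward from the discrete space $X$. The map $X\to G_S\cong\R^{2d}$ extends along radial rays to a proper map on $X\times[0,\infty)$, and this space has trivial $K$-homology. Hence the class is zero.
\end{proof}

\section{A sample application: Unconditional bases of coorbit spaces}\label{sec:coorbit}

Let $1\le p,q\le\infty$, and let $v$ be a measurable weight on $H$ that is moderate with respect to a locally bounded submultiplicative weight. As in \cite{FV}, $\Co(L^{p,q}_v)$ consists of the antilinear functionals $f$ on the test space $\mathcal H^1_w$ for which
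\[
\Big(\int_H\big(v(h)\|W_\psi f(\cdot,h)\|_{L^p}\big)^q\frac{dh}{|\det h|}\Big)^{1/q}<\infty.
\]
Here $w$ is a control weight, and infinite exponents are treated as usual.

The bases of Theorems \ref{thm:shearlet} and \ref{thm:general} are systems of molecules $(f_{i,k})$ centred at points $(b\,h_ik,h_i)$ with $k\in\Z^d$. For shearlets, $b=1$, and $(h_i)$ runs $L$ times through the matrices $A^{-j}B_l$ with $j\in\Z$ and $l\in\Z^n$.

\begin{cor}\label{cor:coorbit}
For each of these bases and all $p,q,v$, the map $f\mapsto(\langle f,f_{i,k}\rangle)$ is an isomorphism from $\Co(L^{p,q}_v)$ onto the space of sequences with finite norm
\[
\Big\|\Big(|\det h_i|^{\frac1p-\frac1q}\,v(h_i)\,\|(c_{i,k})_k\|_{\ell^p}\Big)_i\Big\|_{\ell^q}.
\]
For $p,q<\infty$, the family $(f_{i,k})$ is an unconditional basis of $\Co(L^{p,q}_v)$.
\end{cor}

\begin{proof}
The displayed norm is that of the sequence space $Y_d$ associated to $Y=L^{p,q}_v$ in \cite{FG}. For molecules with an envelope in the Wiener amalgam space of a control weight, the coefficient map $\Co Y\to Y_d$ and the synthesis map $Y_d\to\Co Y$ are bounded \cite{GP,VV}. The envelope $\omega^{-N}$ qualifies for large $N$. Applied to $Y=L^1_w$, this shows that the orthonormal expansion of every element of $\mathcal H^1_w$ converges in $\mathcal H^1_w$. By duality and orthonormality, the two maps are inverse to each other for $Y=L^{p,q}_v$. For $p,q<\infty$, the unit vectors form an unconditional basis of $Y_d$.
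\end{proof}

By the main theorem of \cite{FV}, the Fourier transforms $\widehat f_{i,k}$ are then an unconditional basis of the corresponding decomposition spaces.

\section{Outlook}

The proof of Theorem \ref{thm:shearlet} gives a very large number of generators, and we do not know the smallest possible number. We also leave open whether the generators can be compactly supported in space. For general $H$, Theorem \ref{thm:general} yields molecules, and we do not know when finitely many generators suffice. Finally, cone-adapted shearlets and curvelets do not come from a dilation group, so our theorems do not apply to them. It would be interesting to adapt Sections \ref{sec:1d} and \ref{sec:shearlets} to these systems in $\R^3$.

\end{document}
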